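# A Short Proof of the Error Bounds for Robust Square-Root Slope

Claude

*Autonomous unpublished manuscript*

**Abstract.** Minsker, Ndaoud and Wang proved deviation bounds for a tuning-free estimator in sparse linear regression with heavy-tailed noise and adversarially corrupted responses. We give a short proof of these bounds. It compares the minimum of the objective with its values at three explicit points, and it never estimates the vector of outliers. The same argument covers noise with only two moments and improves the bound for sorted weights. One of the original statements omits a necessary restriction on the number of outliers, and we find the exact threshold.

## 1. Introduction

A regression method is robust if a few corrupted observations cannot ruin it, and tuning-free if it can be run without knowing the sparsity or the noise level. This paper concerns an estimator with both properties in the model

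$$Y=X\beta^*+\sqrt n\,\theta^*+\sigma\xi .$$

The $n\times p$ matrix $X$ has sub-Gaussian rows, $\beta^*$ has at most $s$ non-zero entries, and the noise $\xi$ is independent of $X$ and may have heavy tails. The vector $\theta^*$ has at most $o$ non-zero entries and may depend on everything else.

Minsker, Ndaoud and Wang [8] combine the square-root Lasso [2] with Slope [3, 6] and treat $\theta^*$ as a second sparse parameter. They first bound the joint error in $(\beta^*,\theta^*)$, using a cone condition and a restricted eigenvalue inequality for the augmented design. They then show that the fitted noise level is accurate. Finally they return to the optimality conditions and use an incoherence inequality to isolate the error in $\beta^*$.

We prove their upper bounds (Theorems 2.1, 2.2 and 2.5 of [8]) directly.

(a) The deterministic part consists of three comparisons of objective values. It uses no subgradients, no augmented design, no bound on $\widehat\theta-\theta^*$ and no lower bound on the fitted noise level.

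(b) The design is handled by one standard deviation inequality from [7], a source that [8] also uses. No peeling and no bilinear process are needed.

(c) The conclusions are somewhat stronger. For noise with $\tau>2$ moments and sorted weights, the term $(\log(1/\delta)/n)^{2-4/\tau}$ disappears, and $(o/n)^{2-4/\tau}$ improves to $(o/n)^{2-2/\tau}\log(en/o)$.

As printed, Theorem 2.1 of [8] lacks a necessary hypothesis. We supply it, and show in Section 2.2 that it is sharp.

### 1.1. Structure of the paper.

Section 2 states the results and explains the argument. Section 3 relates it to earlier work. Appendix A contains three lemmas, and Appendix B contains the main proofs.

### 1.2. Notation.

We write $\|\cdot\|$ for the Euclidean norm, $\|u\|_\Sigma^2=u^\top\Sigma u$, and $m=\log(1/\delta)$. The vector $x_J$ agrees with $x$ on $J$ and vanishes elsewhere. The numbers $|x|_{(1)}\ge|x|_{(2)}\ge\dots$ are the ordered absolute values of the entries of $x$. The support of $\theta^*$ is $O$. The integers $1\le s\le p$ and $o\ge0$ are deterministic, and $o\log(en/o)=0$ when $o=0$.

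For a positive non-increasing sequence $\mu$, put

$$\|x\|_\mu=\sum_j\mu_j|x|_{(j)}=\max_\pi\sum_j\mu_j|x_{\pi(j)}|,\qquad M_d^2=\sum_{j\le d}\mu_j^2,$$

where $\pi$ runs over permutations. The norm $\|\cdot\|_\lambda$ is defined in the same way. Clearly $M_{d+d'}^2\le M_d^2+M_{d'}^2$. Listing the indices of $J$ first, and using Cauchy–Schwarz, we get respectively

$$\|x\|_\mu\ge\|x_J\|_\mu+\sum_{j\le|J^c|}\mu_{|J|+j}|x_{J^c}|_{(j)},\qquad \|x_J\|_\mu\le M_{|J|}\|x_J\|. \tag{1.1}$$

Since $d!\ge(d/e)^d$, we also have

$$\sum_{j\le d}\log(eN/j)\le2d\log(eN/d),\qquad 1\le d\le N. \tag{1.2}$$

## 2. Main results.

The estimator $(\widehat\beta,\widehat\theta)$ is any minimizer of

$$L(\beta,\theta)=\frac1{\sqrt{2n}}\|Y-X\beta-\sqrt n\,\theta\|+\|\beta\|_\lambda+\|\theta\|_\mu,\qquad \lambda_j=C_\lambda\sqrt{\frac{\log(ep/j)}n}.$$

We work under the assumptions of [8], in which $a,b>0$ are numerical constants.

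**Assumption 1.** The $\xi_i$ are i.i.d., independent of $X$, centered and of unit variance. Either $\mathbf E|\xi_1|^\tau\le a^\tau$ with $2\le\tau<\infty$, or $\tau=\infty$ and $\Pr(|\xi_1|\ge t)\le2e^{-(t/a)^2}$ for all $t>0$.

**Assumption 2.** $\Pr(|\xi_1|\ge b)\ge b$.

**Assumption 3.** The rows of $X$ are $\Sigma^{1/2}W_i$, where $\Sigma_{jj}\le1$ and the $W_i$ are i.i.d., centered and isotropic, with $\mathbf Ee^{\langle W_i,x\rangle}\le e^{\|x\|^2/2}$ for all $x$. For some $\kappa=\kappa(s)>0$,

$$\|u\|_\Sigma^2\ge\kappa\|u\|^2\quad\text{whenever}\quad\|u\|_\lambda\le4\Big(\sum_{j\le s}\lambda_j^2\Big)^{1/2}\|u\|.$$

Testing on a basis vector gives $\kappa\le1$. Put $\Lambda^2=\kappa^{-1}\sum_{j\le s}\lambda_j^2$. By (1.2),

$$\frac{C_\lambda^2}n\le\Lambda^2\le 2C_\lambda^2\,\frac{s\log(ep/s)}{\kappa n}. \tag{2.1}$$

**Remark 2.1.** The small-ball condition in [8] has the form $\mathbf E\,\xi_1^2\mathbf 1\{|\xi_1|\le t_0\}\ge p_0$, with constants that are declared immaterial there. It gives $p_0\le b^2+t_0^2\Pr(|\xi_1|\ge b)$ for all $b$. So any choice of $t_0,p_0$ implies Assumption 2 for a small $b$.

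### 2.1. Upper error bounds.

Let $q_j=(n/j)^{1/\tau}$ if $\tau<\infty$, and $q_j=\sqrt{\log(en/j)}$ if $\tau=\infty$. The two choices of $\mu$ in [8] are

$$\text{sorted: }\ \mu_j=\frac{C_\mu q_j}{\sqrt n}\quad(2<\tau\le\infty),\qquad\qquad\text{fixed: }\ \mu_j=\frac{C_\mu}{\sqrt n}\Big(\frac nm\Big)^{1/\tau}\quad(2\le\tau<\infty).$$

**Theorem 2.1.** *Let Assumptions 1–3 hold, let $C_\lambda,C_\mu\ge C_0$ for a large enough $C_0=C_0(a,b)$, and fix $\gamma\in(0,1/2)$. There are $c,C'>0$ with the following property. For either choice of $\mu$ and any $\delta\in(0,1)$, suppose that*

$$\frac{s\log(ep/s)}\kappa+m+o\le cn\qquad\text{and}\qquad\sqrt2\,M_o\le1-2\gamma. \tag{2.2}$$

*Then with probability at least $1-\delta$, for all $o$-sparse $\theta^*$ and all minimizers,*

$$\|\widehat\beta-\beta^*\|_\Sigma^2\le C'\sigma^2\left(\frac{s\log(ep/s)}{\kappa n}+M_o^2\,\frac{o\log(en/o)}n+\frac mn\right). \tag{2.3}$$

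*The constants depend only on $a,b,C_\lambda,C_\mu,\gamma$, except that for sorted weights $c$ also depends on $\tau$.*

**Corollary 2.1.** *For sorted weights and small $c$, the second condition in (2.2) follows from the first, with $\gamma=1/4$. The middle term of (2.3) is at most $2C_\mu^2$ times*

$$\begin{cases}(o/n)^{2-2/\tau}\,(o/m)^{2/\tau}\log(en/o)&\text{for fixed weights,}\\[3pt] \frac{\tau}{\tau-2}(o/n)^{2-2/\tau}\log(en/o)\ \le\ (o/n)^{2-4/\tau}&\text{for sorted weights, }\tau<\infty,\\[3pt] \big(o\log(en/o)/n\big)^2&\text{for sorted weights, }\tau=\infty.\end{cases}$$

Since $\log(en/o)\le2\log(n/o)$ for $o\le n/e$, the first line gives the bound of [8, Theorem 2.1]. The other two give the bounds of [8, Theorem 2.2]. In (2.2) we write $\log(ep/s)$, as the hypothesis of [8, Theorem 2.5] requires; with $\log(p/s)$ the restriction on $s$ would vanish at $s=p$.

### 2.2. A lower error bound.

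The restriction on $M_o$ cannot be removed.

**Proposition 2.1.** *Let $p=s=1$, let $X\in\{-1,1\}^n$, and suppose that $o\ge1$ and $o\mu_o^2\ge1/2$. For every $\xi$ and every $\beta^*<0$, there is an $o$-sparse $\theta^*$ for which all minimizers satisfy $|\widehat\beta-\beta^*|\ge|\beta^*|/2$.*

The Rademacher design satisfies Assumption 3, so no uniform error bound holds in this range. For fixed weights $o\mu_o^2=M_o^2$, and hence $\sqrt2M_o=1$ is the exact threshold. The threshold is exceeded when $m=1$ and $o=\lceil n^{1-2/\tau}\rceil$, a case that [8, Theorem 2.1] allows for large $n$. A stronger restriction does appear in [8, Theorem 2.5], from which that theorem is derived.

For sorted weights, $o\mu_o^2=C_\mu^2(o/n)^{1-2/\tau}$ tends to $C_\mu^2$ as $\tau\downarrow2$. The dependence of $c$ on $\tau$ is therefore also necessary.

### 2.3. Main ideas of the proofs.

Let $J$ contain the outliers and the largest noise coordinates. The usual competitor for $(\widehat\beta,\widehat\theta)$ is the true pair $(\beta^*,\theta^*)$. We use $\beta^*$ together with a vector $\theta$ that *reproduces the fitted residual on $J$*. The two squared residual norms then have the same contribution from $J$, and $\theta^*$ cancels from their difference.

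The price is $\|h_J\|_\mu$, where $h=X(\widehat\beta-\beta^*)/\sqrt n$. This is linear in the error of $\widehat\beta$ and already has the right size. On any subset $T\subseteq J$ we may pay the Euclidean price $\|h_T\|$ instead. For the $m$ or so largest noise coordinates, whose positions are independent of $X$, this adds only $\sqrt{m/n}$ to the rate.

Here is the resulting deterministic statement. We write $z=\sigma\xi/\sqrt n$, and $h=Xu/\sqrt n$ for $u\in\mathbb R^p$.

**Theorem 2.2.** *Let $\mu$ be any positive non-increasing sequence, and let $\Sigma$ satisfy the restricted eigenvalue condition of Assumption 3. Let $O\subseteq J_0\subseteq J$ and $T\subseteq J$, with $\sqrt2M_{|J_0|}\le1-\gamma$ for some $\gamma\in(0,1)$. Suppose that $z':=z_{J^c}\ne0$, and put $\nu=\sqrt2\,z'/\|z'\|$. Assume the following for some $\varepsilon\ge0$.*

**(A)** *If $x$ vanishes on $J$, then $|\langle\nu,x\rangle|\le\sum_{j\le|J^c|}\mu_{|J|+j}|x|_{(j)}$.*

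**(B)** *For all $u$, $\ |\langle\nu,h\rangle|+\|h_T\|+\|h_{J\setminus T}\|_\mu\le\frac14\|u\|_\lambda+\varepsilon\|u\|_\Sigma$.*

**(C)** *If $\|u\|_\lambda\le\frac1{10}\|u\|_\Sigma$, and $D$ is empty or satisfies $|D|\mu_{|D|}^2\le\frac12$, then $\|h\|\ge\frac23\|u\|_\Sigma$ and $\|h_{J\cup D}\|\le\frac13\|u\|_\Sigma$.*

*If $\eta:=\varepsilon+2\Lambda\le\gamma/40$, then*

$$\|\widehat\beta-\beta^*\|_\Sigma\le\frac{80\,\eta}{\gamma}\,\|z_{J_0^c}\|.$$

Theorem 2.1 follows by checking (A)–(C). Theorem 2.2 also contains the conditional bound [8, Theorem 2.5], for arbitrary weights and under its original hypotheses. We record it for completeness; it is not used to prove Theorem 2.1. Its hypotheses involve $\lambda_j$ for all $j\le n$, so we put $\bar\lambda_j=C_\lambda\sqrt{\log(eN/j)/n}$ for any $N\ge n$. When $p\ge n$, the choice $N=p$ gives $\bar\lambda_j=\lambda_j$.

**Corollary 2.2.** *Let $C_\lambda\ge1$, $\mu_j\ge\bar\lambda_j$ for all $j$, $o'\ge\max(o,1)$, and $\Lambda^2+m/n+M_{o'}^2\le c$. Suppose that*

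$$\frac n{10}\le\sum_{j\ge o'}|\xi|_{(j)}^2\le2n,\qquad|\xi|_{(j)}\le\frac{\sqrt n\,\mu_j}{20}\quad(j\ge o').$$

*Suppose also that, for all $u\in\mathbb R^p$ and $y\in\mathbb R^n$,*

$$\|h\|^2\ge\tfrac12\|u\|_\Sigma^2-\tfrac14\|u\|_\lambda^2, \tag{2.4}$$

$$|\langle y,h\rangle|\le\tfrac1{10}\|u\|_\lambda\|y\|+\tfrac1{10}\|y\|_{\bar\lambda}\|u\|_\Sigma+C_1\sqrt{\tfrac{m+1}n}\,\|u\|_\Sigma\|y\|, \tag{2.5}$$

*and that (2.5) holds without its middle term when $y$ is $\xi$ with its $o'-1$ largest entries set to zero. Then, for constants $c,C'$ depending only on $C_1$,*

$$\|\widehat\beta-\beta^*\|_\Sigma^2\le C'\sigma^2\Big(\Lambda^2+\frac{\bar\lambda_{o'}^2}{\mu_{o'}^2}M_{o'}^4+\frac mn\Big).$$

## 3. Discussion and comparison to existing results.

The estimator, the bounds being reproved, and the idea of grouping the largest noise coordinates with the outliers come from [8]. The minimax lower bound of that paper is a separate result, which we do not revisit.

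The two-stage analysis in [8] goes back to Dalalyan and Thompson [5]. Thompson studied sorted Huber losses in [11], and their square-root version in [12], by means of product, multiplier and Chevet-type inequalities. His results require sub-Gaussian noise but allow it to depend on the design. Our proof, like that of [8], uses independence.

For the Huber loss with a given scale, the effect of outliers can be bounded through the Lipschitz property of the loss, as in Chinot [4]. Our main comparison is an analogue of that idea for a loss that has an unknown scale and is not a sum over observations. Sasai and Fujisawa [9] remove the need for the scale by alternating Huber regression with scale estimation, starting from an upper bound on the noise level. For that different estimator they obtain the smaller contamination term $(o/n)^2\log(n/o)$. Thus the improvement in Corollary 2.1 concerns the estimator of [8], and we do not claim that its rate is optimal.

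The auxiliary tools are known. Lemma A.1 is essentially [1, Lemma A.1], in the form used in [8]. Combining $\|u\|_\lambda$ and $\|u\|_\Sigma$ into one norm, as in Lemma A.2, also follows Bellec, Lecué and Tsybakov [1]. The estimates for order statistics are variants of those in [1, 8]. The set $J$, outside which the noise is dominated by shifted weights, resembles the resolvent set of Su and Candès [10]. We prove all of these facts below. Beyond elementary tail bounds, we quote only the deviation inequality (A.1).

## Appendix A. Technical results.

**Lemma A.1.** *For all $u$, $\ \|\beta^*\|_\lambda-\|\beta^*+u\|_\lambda\le2\Lambda\|u\|_\Sigma-\frac12\|u\|_\lambda$.*

*Proof.* Apply (1.1) to $\|\beta^*+u\|_\lambda$, with a set of size $s$ that contains the support of $\beta^*$. By the triangle inequality,

$$\|\beta^*\|_\lambda-\|\beta^*+u\|_\lambda\le\sum_{j\le s}\lambda_j|u|_{(j)}-\sum_{j>s}\lambda_j|u|_{(j)}\le2\Lambda\sqrt\kappa\,\|u\|-\|u\|_\lambda.$$

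By Assumption 3, either $\sqrt\kappa\|u\|\le\|u\|_\Sigma$ or $2\Lambda\sqrt\kappa\|u\|\le\frac12\|u\|_\lambda$. ∎

We use the matrix deviation inequality [7, Theorem 1.4]. Let $W$ have $d\ge1$ independent isotropic rows, each with the sub-Gaussian property in Assumption 3. Let $V\subset\mathbb R^p$ be bounded, and let $G$ be a standard Gaussian vector. For every $t>0$, with probability at least $1-e^{-t}$,

$$\sup_{x\in V}\Big|\|Wx\|-\sqrt d\,\|x\|\Big|\le K_0\Big(\mathbf E\sup_{x\in V}\langle G,x\rangle+\sqrt t\,\sup_{x\in V}\|x\|\Big), \tag{A.1}$$

where $K_0$ is an absolute constant.

**Lemma A.2.** *Fix $k\ge1$, a set $T$ of size $k$ and a non-zero $v\in\mathbb R^n$. Put*

$$\Phi(u)=\frac{\|u\|_\lambda}{C_\lambda}+\sqrt{\frac kn}\,\|u\|_\Sigma,\qquad\Delta(d)=\sqrt{\frac{d\log(en/d)}n}.$$

*There is an absolute constant $K$ such that, with probability at least $1-4e^{-k}$, for all $u$ and all $D\subseteq\{1,\dots,n\}$,*

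$$\|h\|\ge\|u\|_\Sigma-K\Phi(u),\qquad\|h_T\|+\frac{|\langle v,h\rangle|}{\|v\|}\le K\Phi(u),\qquad\|h_D\|\le K\Phi(u)+K\Delta(|D|)\|u\|_\Sigma.$$

*Proof.* Let $\zeta=\Sigma^{1/2}G$ and $H=p^{-1}\sum_ie^{\zeta_i^2/4}$. Then $H\ge1$ and $\mathbf EH\le\sqrt2$. Since $je^{|\zeta|_{(j)}^2/4}\le pH$, we have $|\zeta|_{(j)}^2\le4H\log(ep/j)$. Therefore $\langle\zeta,u\rangle\le2\sqrt{Hn}\,\|u\|_\lambda/C_\lambda$.

Take

$$V=\big\{\Sigma^{1/2}u:\ \|u\|_\lambda/C_\lambda+\sqrt{t/n}\,\|u\|_\Sigma\le1\big\}.$$

The two terms in the bracket of (A.1) are then at most $3\sqrt n$ and $\sqrt n$. By homogeneity, with probability at least $1-e^{-t}$, for all $u$,

$$\frac1{\sqrt n}\Big|\|W\Sigma^{1/2}u\|-\sqrt d\,\|u\|_\Sigma\Big|\le4K_0\Big(\frac{\|u\|_\lambda}{C_\lambda}+\sqrt{\frac tn}\,\|u\|_\Sigma\Big).$$

Apply this with $t=k$ to all the rows $W_i$, to the rows in $T$, and to the single row $\sum_iv_iW_i/\|v\|$. The last is again isotropic and has the same sub-Gaussian property. This proves the first two claims.

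For the third, apply it to the rows in each set $D$ of size $d\ge1$, with $t=k+2d\log(en/d)$. Since $\binom nd\le(en/d)^d$, these failure probabilities sum to at most $e^{-k}\sum_{d\ge1}e^{-d}\le e^{-k}$. ∎

**Lemma A.3.** *Let $0\le\ell\le k\le bn/8$ be integers, and put $\alpha=k/(\ell+1)$. With probability at least $1-4e^{-k}$:*

1. *$|\xi|_{(j)}\le3aq_j$ for all $j>k$;*
2. *at least $bn/2$ of the $|\xi_i|$ are at least $b$;*
3. *$\sum_{j>\ell}|\xi|_{(j)}^2\le(2+\alpha e^{1+\alpha})\,n$.*

*Proof.* A union bound over sets of size $j$ gives

$$\Pr(|\xi|_{(j)}>t)\le\big(en\Pr(|\xi_1|>t)/j\big)^j. \tag{A.2}$$

By Assumption 1, $\Pr(|\xi_1|>3aq_j)\le j/(9n)$. So claim 1 fails with probability at most $\sum_{j>k}e^{-j}\le e^{-k}$. By Chernoff's bound, claim 2 fails with probability at most $e^{-bn/8}\le e^{-k}$.

Let $A=e^{1+\alpha}n/(\ell+1)$. By (A.2) and Chebyshev's inequality, $\Pr(|\xi|_{(\ell+1)}^2>A)\le e^{-k}$. Outside this event, the sum in claim 3 is at most $S=\sum_i\min(\xi_i^2,A)$. Since $e^x\le1+2x$ on $[0,1]$, we have $\mathbf Ee^{S/A}\le e^{2n/A}$. Hence $\Pr(S>2n+kA)\le e^{-k}$. ∎

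## Appendix B. Proofs of the main results.

### B.1. Proof of Proposition 2.1.

Fix $O$ of size $o$ and put $w=X_O/\sqrt{2o}$. Then $\|w\|=1/\sqrt2$ and $\langle w,\theta\rangle\le\mu_o\|\theta_O\|_1\le\|\theta\|_\mu$. Thus, for all $\beta$ and $\theta$,

$$L(\beta,\theta)\ge\frac{\langle w,Y-X\beta\rangle}{\sqrt n}=\frac{\langle w,Y\rangle}{\sqrt n}-\beta\sqrt{\frac o{2n}}.$$

Take $\theta^*=tw$ and let $t\to\infty$. Then $L(0,0)=\|w\|\|Y\|/\sqrt n=\langle w,Y\rangle/\sqrt n+O(1/t)$. The inequality $L(\widehat\beta,\widehat\theta)\le L(0,0)$ therefore gives $\widehat\beta\ge\beta^*/2$ for large $t$. ∎

### B.2. Proof of Theorem 2.2.

Let $u=\widehat\beta-\beta^*$ and $Z=\|z_{J_0^c}\|$, and let $D$ be the support of $\widehat\theta$. Put

$$r=z+\theta^*-h-\widehat\theta,\qquad\rho=\|r\|,\qquad g=(h+\widehat\theta)_{J^c}.$$

The minimum of $L$ equals $\rho/\sqrt2+\|\widehat\beta\|_\lambda+\|\widehat\theta\|_\mu$. Since $O\subseteq J$, we have $r_{J^c}=z'-g$.

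**First comparison: $\widehat\theta$ is sparse.** Move every non-zero entry of $\widehat\theta$ towards zero by a small $t>0$. The penalty drops by $t\sum_{j\le|D|}\mu_j$, and the first term of $L$ grows by at most $t\sqrt{|D|/2}$. By minimality, $D$ is empty or

$$|D|\mu_{|D|}^2\le\tfrac12. \tag{B.1}$$

**Second comparison: the residual is not large.** Compare with $(\widehat\beta,\ \widehat\theta_{J_0\cup J^c}+r_{J_0})$. Its residual is $z_{J_0^c}-h_{J\setminus J_0}-g$. By (1.1), its $\mu$-penalty is at most $\|\widehat\theta\|_\mu+M_{|J_0|}\rho$. Hence $\rho\le Z+\|h_J\|+\|g\|+\sqrt2M_{|J_0|}\rho$, and so

$$\gamma\rho\le Z+\|h_J\|+\|g\|. \tag{B.2}$$

**Third comparison: the outliers cancel.** Compare with $(\beta^*,\ \widehat\theta_J+h_{J\setminus T})$. Its residual is $r_J+z'+h_T$. With $R=\|r_J+z'\|$, minimality and the triangle inequality give

$$\frac{\rho-R}{\sqrt2}+\|\widehat\theta\|_\mu-\|\widehat\theta_J\|_\mu\le\|h_T\|+\|h_{J\setminus T}\|_\mu+\|\beta^*\|_\lambda-\|\widehat\beta\|_\lambda.$$

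Now $\rho^2-R^2=\|g\|^2-2\langle z',g\rangle$ and $\rho+R\ge\|z'\|>0$. Therefore

$$\frac{\rho-R}{\sqrt2}\ge\frac{\|g\|^2}{\sqrt2(\rho+R)}-|\langle\nu,h\rangle|-|\langle\nu,\widehat\theta_{J^c}\rangle|.$$

By (A) and (1.1), $|\langle\nu,\widehat\theta_{J^c}\rangle|\le\|\widehat\theta\|_\mu-\|\widehat\theta_J\|_\mu$. Combining these three inequalities with (B) and Lemma A.1, we obtain

$$\frac{\|g\|^2}{\sqrt2(\rho+R)}+\frac14\|u\|_\lambda\le\eta\|u\|_\Sigma. \tag{B.3}$$

**Conclusion.** By (B.3), $\|u\|_\lambda\le\frac1{10}\|u\|_\Sigma$. Together with (B.1), this allows us to use (C). Since $g=h$ outside $J\cup D$,

$$\|g\|\ge\|h\|-\|h_{J\cup D}\|\ge\tfrac13\|u\|_\Sigma\ge\|h_J\|.$$

Then (B.2) gives $\rho+R\le2\rho+Z\le(3Z+4\|g\|)/\gamma$. Substituting in (B.3) and using $\eta\le\gamma/40$,

$$\|g\|^2\le\frac{3\sqrt2\,\eta}\gamma\,\|g\|\,(3Z+4\|g\|)\le\frac{13\eta}\gamma Z\|g\|+\frac12\|g\|^2.$$

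Thus $\|u\|_\Sigma\le3\|g\|\le78\,\eta Z/\gamma$. ∎

### B.3. Proof of Theorem 2.1 and Corollary 2.1.

By homogeneity we may take $\sigma=1$. Let $k=\lceil m\rceil+3$. Then $8e^{-k}\le\delta$, and $k+2o\le4cn$ by (2.2). Throughout, $C_0$ is taken large, and then $c$ small.

Both choices of weights satisfy $\mu_j\ge C_\mu q_j/\sqrt n$ for $j>k$. In particular $\mu_n\ge C_\mu/\sqrt n$. For sorted weights, comparison with an integral and (1.2) give

$$M_d^2\le C_\mu^2\frac\tau{\tau-2}\Big(\frac dn\Big)^{1-2/\tau}\quad(\tau<\infty),\qquad M_d^2\le2C_\mu^2\Delta(d)^2\quad(\tau=\infty). \tag{B.4}$$

**Choice of the sets.** Let $\ell$ be the largest integer in $[0,k]$ with $\sqrt2M_\ell\le\gamma$. For sorted weights, $\ell=k$ by (B.4). For fixed weights $\mu_j^2\le C_\mu^2/m$, so either $\ell=k$ or $\gamma^2<2(\ell+1)C_\mu^2/m$. In all cases

$$\alpha=\frac k{\ell+1}\le4+\frac{2C_\mu^2}{\gamma^2}.$$

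Let $T_j$ index the $j$ largest $|\xi_i|$, with ties broken by position. Put

$$T=T_k,\qquad J_0=O\cup T_\ell,\qquad J=O\cup T_{k+o},\qquad B=J\setminus T,\qquad v=z_{T^c}=z'+z_B.$$

Then $k+o\le|J|\le k+2o$, $|B|\le2o$, and $\sqrt2M_{|J_0|}\le\sqrt2(M_o+M_\ell)\le1-\gamma$.

The pair $(T,v)$ depends only on $\xi$, so Lemma A.2 applies conditionally on $\xi$. With probability at least $1-\delta$, the conclusions of Lemmas A.2 and A.3 both hold. We work on this event, which does not depend on $\theta^*$. Since $|J|\le bn/4$, claims 2 and 3 of Lemma A.3 give

$$\|z'\|\ge b_0:=\tfrac12b^{3/2},\qquad\|z_{J_0^c}\|^2\le2+\alpha e^{1+\alpha}. \tag{B.5}$$

We require $C_0\ge\max(6a/b_0,\,24K)$.

**Condition (A).** The sequence $jq_j^2$ is non-decreasing, and $k+o+j\le|J|+j\le2(k+o+j)$. Hence, for $j\le|J^c|$,

$$|z'|_{(j)}\le\frac{3a\,q_{k+o+j}}{\sqrt n}\le\frac{3\sqrt2\,a\,q_{|J|+j}}{\sqrt n}\le\frac{b_0}{\sqrt2}\,\mu_{|J|+j}.$$

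So $|\nu|_{(j)}\le\mu_{|J|+j}$, and (A) follows from the rearrangement inequality.

**Condition (B).** Similarly, $|z_B|_{(j)}\le3aq_{k+j}/\sqrt n\le b_0\mu_j/2$. Thus $\|z_B\|\le\frac12M_{2o}\|z'\|$. Since $M_{2o}\le\sqrt2M_o\le1$, this gives $\|v\|\le2\|z'\|$. Writing $z'=v-z_B$, we get

$$|\langle\nu,h\rangle|\le3\frac{|\langle v,h\rangle|}{\|v\|}+M_o\|h_B\|,\qquad\|h_B\|_\mu\le\sqrt2M_o\|h_B\|.$$

Also $\Delta(|B|)\le\Delta(2o)\le\sqrt2\Delta(o)$. By Lemma A.2, the left side of (B) is at most

$$3K\Phi(u)+3M_o\|h_B\|\le6K\Phi(u)+6KM_o\Delta(o)\|u\|_\Sigma.$$

As $C_\lambda\ge24K$, condition (B) holds with $\varepsilon=6K\big(\sqrt{k/n}+M_o\Delta(o)\big)$.

**Condition (C).** The sets $D$ in (C) have $|D|\le1/(2\mu_n^2)\le n/(2C_0^2)$, and $|J|\le4cn$. So $K\Delta(|J\cup D|)\le\frac16$ for large $C_0$ and small $c$. If $\|u\|_\lambda\le\frac1{10}\|u\|_\Sigma$, then also

$$K\Phi(u)\le\Big(\tfrac1{240}+K\sqrt{k/n}\Big)\|u\|_\Sigma\le\tfrac16\|u\|_\Sigma.$$

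Condition (C) now follows from Lemma A.2.

By (2.1) and (2.2), $\varepsilon+2\Lambda\le\gamma/40$ for small $c$. Theorem 2.2 and (B.5) bound $\|\widehat\beta-\beta^*\|_\Sigma^2$ by a constant times $\Lambda^2+M_o^2\Delta(o)^2+k/n$. Since $k\le m+4$, inequality (2.1) gives (2.3).

For Corollary 2.1, insert $M_o^2=C_\mu^2(o/n)(n/m)^{2/\tau}$ for fixed weights, and (B.4) for sorted weights. In the sorted case, (B.4) also makes $M_o$ small. For finite $\tau$, the factor $\frac\tau{\tau-2}(o/n)^{2/\tau}\log(en/o)$ is at most $1$ once $o/n\le c(\tau)$. ∎

### B.4. Proof of Corollary 2.2.

Take $\sigma=1$, and let $v$ be $z$ with the entries in $T_{o'-1}$ set to zero. The hypotheses give $\frac1{10}\le\|v\|^2\le2$ and $|v|_{(j)}\le\mu_j/20$. Put $J_1=O\cup T_{o'-1}$, and choose $J\supseteq J_1$ to maximize

$$5\|z_J\|_1-\sum_{j\le|J|}\mu_j.$$

We apply Theorem 2.2 with $J_0=J$, $T=\emptyset$ and $\gamma=1/2$.

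Comparing $J$ with $J_1$ gives

$$\sum_{|J_1|<j\le|J|}\mu_j\le5\|z_{J\setminus J_1}\|_1\le\frac14\sum_{j\le|J|}\mu_j.$$

Since $|J_1|\le2o'$, every non-negative non-increasing sequence $(t_j)$ therefore satisfies

$$\sum_{j\le|J|}\mu_jt_j\le\frac43\sum_{j\le|J_1|}\mu_jt_j\le\frac83\sum_{j\le o'}\mu_jt_j. \tag{B.6}$$

In particular $M_{|J|}^2\le3c$. As $\|v_J\|\le M_{|J|}/20$, we get $\|z'\|\ge0.95\|v\|\ge0.3$ for small $c$. Thus $\sqrt2/\|z'\|\le5$.

**Condition (A).** For $D\subseteq J^c$, comparing $J$ with $J\cup D$ gives $\|\nu_D\|_1\le5\|z_D\|_1\le\sum_{j\le|D|}\mu_{|J|+j}$. Take $D=\{i:|x_i|>t\}$ and integrate over $t>0$.

**Condition (B).** Since $z'=v-v_J$ and $|\langle v_J,h\rangle|\le\|h_J\|_\mu/20$, the left side of (B) is at most

$$\frac32\,\frac{|\langle v,h\rangle|}{\|v\|}+\frac54\|h_J\|_\mu.$$

Write $\|h_J\|_\mu=\langle y,h\rangle$, where $y$ is a signed arrangement of $\mu_1,\dots,\mu_{|J|}$ on $J$. Then $\|y\|^2\le3c$. By (B.6), Cauchy–Schwarz and (1.2),

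$$\|y\|_{\bar\lambda}\le\frac83M_{o'}\sqrt{2o'}\,\bar\lambda_{o'}\le4\,\frac{\bar\lambda_{o'}}{\mu_{o'}}M_{o'}^2.$$

Apply (2.5) to $y$, and its version without the middle term to $v$. For small $c$ this gives (B) with

$$\varepsilon=2C_1\sqrt{\frac{m+1}n}+\frac{\bar\lambda_{o'}}{2\mu_{o'}}M_{o'}^2.$$

**Condition (C).** The bound on $\|h\|$ follows from (2.4). By (1.2) and $\bar\lambda\le\mu$, a unit vector $y$ supported on $J\cup D$ satisfies

$$\|y\|_{\bar\lambda}^2\le\sum_{j\le|J|}\bar\lambda_j^2+\sum_{j\le|D|}\bar\lambda_j^2\le M_{|J|}^2+1\le2.$$

So (2.5) gives $\|h_{J\cup D}\|\le\frac13\|u\|_\Sigma$ for small $c$, because $1/n\le\Lambda^2\le c$.

Finally, $\varepsilon+2\Lambda\le1/80$ for small $c$, and $\|z_{J^c}\|\le\sqrt2$. Theorem 2.2 gives the claim. ∎
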